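\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{Approximation by integral points on log Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

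\begin{abstract}
Let $(X,D)$ be a weak log Fano pair over a number field $k$ and let $P\in D(k)$. Huang and Wilsch conjectured that the best approximations to $P$ by integral points of $X\smallsetminus D$ can be found on a rational curve with at most two points at infinity. We disprove this over every number field and in every dimension $n\geq4$. One can take $X$ to be a smooth hypersurface and $D$ a smooth hyperplane section. The integral approximation constant is then $n/(n-1)$, while the best curve gives $n-1$. Over $\QQ$, we show that no subvariety of dimension less than $n-2$ attains the constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pell's equation $a^2-2b^2=1$ has infinitely many solutions in integers. In 1909, Thue \cite{Thue} showed that this behaviour disappears when the left side is replaced by an irreducible binary form of degree at least $3$. Siegel's 1929 theorem \cite{Siegel} gives the geometric reason: an affine curve with infinitely many integral points has genus $0$, and its normalization has at most two points at infinity. In higher dimensions, forms of large degree behave differently. By Dirichlet's Unit Theorem, the norm form of a number field of degree $d\geq3$ takes the value $1$ infinitely often. These solutions lie on a torus of dimension $d-1$, and they accumulate at irrational points of its boundary.

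The rate at which a sequence $\{Q_i\}$ accumulates at a point $P$ of a projective variety $X$ is measured by the \emph{approximation constant} $\alpha_{P,\{Q_i\}}(L)$ of McKinnon and Roth \cite{McK,MR1}. This is the exponent $\gamma$ for which the height $H_L(Q_i)$ grows like $\dist(P,Q_i)^{-\gamma}$, so smaller constants correspond to better approximations. McKinnon \cite{McK} conjectured that if a rational point $P$ lies on a rational curve, then its best approximations by rational points occur along some curve.

Huang and Wilsch \cite{HW} developed the corresponding theory for integral points. One fixes a boundary divisor $D\subset X$, a rational point $P\in D$, and an integral model $\cU$ of $X\smallsetminus D$. The infimum of $\alpha_{P,\{Q_i\}}(L)$ over sequences of integral points is the \emph{integral approximation constant} $\alpha_P(\cU,L)$. If the sequences are confined to a subvariety $V$, we write $\alpha_{P,V}(\cU,L)$. Precise definitions are in Section \ref{sec:properties}. Guided by Siegel's theorem and McKinnon's conjecture, Huang and Wilsch predicted that on weak log Fano pairs the best integral approximations lie on curves.

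This paper concerns their prediction. We state it in our notation, and we include the hypothesis that some curve approximates $P$, which can only weaken it.

\begin{conjecture}[Huang--Wilsch \cite{HW}]\label{conj}
Let $X$ be a smooth projective variety over a number field $k$, and let $D$ be a simple normal crossings divisor with $-(K_X+D)$ big and nef. Fix an archimedean place $v$, an ample line bundle $L$, an integral model $\cU$ of $X\smallsetminus D$, and $P\in D(k)$. Suppose that $P$ is a $v$-adic limit of integral points lying on some curve. Then $\alpha_{P,C}(\cU,L)=\alpha_P(\cU,L)$ for some rational curve $C$ with at most two points at infinity.
\end{conjecture}

The conjecture is verified for a number of examples in \cite{HW}, and we know of no earlier counterexample. We show that it fails in the classical setting of a single polynomial equation in integers, and by a factor which grows with the dimension. All of our results are unconditional.

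\begin{theorem}\label{thm:hyp}
Let $k$ be a number field, $v$ an archimedean place of $k$, and $n\geq4$. There exist a smooth hypersurface $X\subset\PP^{n+1}_k$ of degree $n$, a smooth hyperplane section $D$, a point $P\in D(k)$, and an integral model $\cU$ of $X\smallsetminus D$ such that for $L=\cO_X(1)=-(K_X+D)$:
\begin{enumerate}
\item $\alpha_P(\cU,L)=\dfrac{n}{n-1}$;
\item $\alpha_{P,C}(\cU,L)\geq n-1$ for every curve $C\subset X$, with equality for a rational curve having one point at infinity.
\end{enumerate}
\end{theorem}

Since $X$ has Picard rank one, Conjecture \ref{conj} fails at $P$ for every ample line bundle. We do not know whether the integral points on these hypersurfaces are Zariski dense. Our second theorem shows that adding a density hypothesis does not save the conjecture.

\begin{theorem}\label{thm:dense}
Let $k$ be a number field and $v$ an archimedean place of $k$. There exist a blow-up $X$ of $\PP^4_k$ along a smooth complete intersection of two cubics, a hyperplane whose preimage $D\subset X$ is smooth and irreducible, a point $P\in D(k)$, and an integral model $\cU$ of $X\smallsetminus D$ such that $L=-(K_X+D)$ is ample and:
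\begin{enumerate}
\item there is a Zariski dense collection of rational curves with one point at infinity, each containing a sequence of integral points converging to $P$;
\item $\alpha_P(\cU,L)=\frac73$;
\item $\alpha_{P,C}(\cU,L)\geq3$ for every curve $C\subset X$.
\end{enumerate}
\end{theorem}

\begin{remark}
The model $\cU$ is not used to remove inconvenient curves. Our lower bounds hold for every integral model, so both theorems remain true for any model whose integral points include those of $\cU$. Moreover, Conjecture \ref{conj} can fail at a point where McKinnon's conjecture holds; see Remark \ref{rmk:product}. We leave open the case of dimensions $2$ and $3$.
\end{remark}

\begin{remark}
The closest antecedent of our construction is the work of McKinnon and Roth on cubic surfaces \cite{MR2}. There, the tangent hyperplane section at $P$ can have a node whose two branches are conjugate over a quadratic field, and this yields unusually good approximations. We use a divisor $Z$ of multiplicity $d\geq3$ at $P$, whose tangent cone is built from a norm form. Their Liouville inequality forces good approximations onto $Z$. The tangent cone has no points of degree at most $2$, so Siegel's theorem excludes all curves in $Z$ through $P$. Units nevertheless give integral points of $Z$ converging rapidly to $P$.
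\end{remark}

Finally, one cannot repair the conjecture by allowing surfaces, or subvarieties of any fixed dimension, in place of curves.

\begin{theorem}\label{thm:dim}
Let $k=\QQ$ and let $(X,D,P,\cU)$ be as constructed in the proof of Theorem \ref{thm:hyp}. The least dimension of a closed subvariety $V\subseteq X$ with $\alpha_{P,V}(\cU,L)=\alpha_P(\cU,L)$ is $n-2$.
\end{theorem}

\section{Basic properties of the integral approximation constant}\label{sec:properties}

Throughout, $k$ is a number field with ring of integers $\cO_k$, and $v$ is an archimedean place of $k$. For each place $v'$ of $k$, let $\|\cdot\|_{v'}$ be the usual normalized absolute value, so that the product formula holds. For a vector, $\|x\|_{v'}$ denotes the maximum over its coordinates. We use the height $H(x)=\prod_{v'}\|x\|_{v'}$ on $\PP^r(k)$, and the corresponding heights $H_L$ for line bundles.

Let $X$ be a projective variety over $k$ and $P\in X(k)$. If $x_1,\dots,x_r$ generate the maximal ideal $\fm_P\subset\cO_{X,P}$, then for $Q$ in a small $v$-adic neighbourhood of $P$ we put
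\[
\dist(P,Q)=\max_j\|x_j(Q)\|_v.
\]
A different choice of generators changes this by a bounded factor.

An integral model of $X\smallsetminus D$ is a flat separated scheme $\cU$ of finite type over $\cO_k$ with generic fibre $X\smallsetminus D$. Its integral points are the elements of $\cU(\cO_k)$.

\begin{definition}[\cite{MR1,HW}]
For a sequence $\{Q_i\}$ of distinct points of $X(k)$ converging $v$-adically to $P$, set
\[
\alpha_{P,\{Q_i\}}(L)=\limsup_{i\to\infty}\frac{\log H_L(Q_i)}{-\log\dist(P,Q_i)}.
\]
For a closed subvariety $V\subseteq X$, let $\alpha_{P,V}(\cU,L)$ be the infimum of these numbers over sequences in $V(k)\cap\cU(\cO_k)$. It is $\infty$ if there is no such sequence. We put $\alpha_P(\cU,L)=\alpha_{P,X}(\cU,L)$.
\end{definition}

Equivalently, $\alpha_{P,\{Q_i\}}(L)$ is the infimum of those $\gamma$ for which $\dist(P,Q_i)^\gamma H_L(Q_i)$ is bounded. Other normalizations of the height or distance multiply all constants by the same factor, and so do not affect Conjecture \ref{conj}.

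We need the basic case of the Liouville inequality of \cite{MR2}.

\begin{lemma}\label{l:liouville}
Let $s$ be a section of $L$, defined over $k$, whose germ at $P$ lies in $\fm_P^mL$. Then
\[
H_L(Q)\gg\dist(P,Q)^{-m}
\]
for all $Q\in X(k)$ near $P$ with $s(Q)\neq0$.
\end{lemma}

\begin{proof}
Choose an adelic metric on $L$. The norm of $s$ is bounded at every place, and is at most $1$ at all but finitely many places. Hence
\[
H_L(Q)^{-1}\asymp\prod_{v'}\|s(Q)\|_{v'}\ll\|s(Q)\|_v\ll\dist(P,Q)^m.\qedhere
\]
\end{proof}

We use Siegel's theorem in the following form.

\begin{theorem}[Siegel \cite{Siegel}]\label{thm:siegel}
Let $C\subseteq X$ be an irreducible curve over $k$, not contained in $D$, with normalization $\nu\colon\widetilde C\to C$. If $C$ has infinitely many integral points for some model of $X\smallsetminus D$, then $\nu^{-1}(D)$ consists of at most two geometric points.
\end{theorem}

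\section{Results on monoid hypersurfaces}\label{sec:monoid}

A \emph{monoid} is a hypersurface of degree $d+1$ with a point of multiplicity $d$. The arithmetic in both of our constructions takes place on a monoid, which we study in this section.

Fix $d\geq3$ and a prime $\fp$ of $k$. Choose an extension $K/k$ of degree $d$ such that $\fp$ is inert in $K$, the place $v$ splits completely in $K$, and the Galois closure of $K/k$ has group $S_d$. Such a field exists by weak approximation on the coefficients of a defining polynomial. Indeed, besides the conditions at $\fp$ and $v$, we may prescribe the factorization types $(d-1,1)$ and $(2,1,\dots,1)$ at two large primes, and a transitive group containing a $(d-1)$-cycle and a transposition is $S_d$.

Write $K=k(\theta)$ with $\theta$ an algebraic integer, and let $\sigma_1,\dots,\sigma_d\colon K\to k_v$ be the $k$-embeddings. Choose $\pi\in\cO_k$ with $\ord_\fp\pi=1$. For $y=(y_0,\dots,y_d)$, put
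\[
N(y)=\prod_{j=1}^d\bigl(y_1+y_2\sigma_j(\theta)+\dots+y_d\sigma_j(\theta)^{d-1}\bigr),
\qquad
c(y)=N(y)-\pi y_0^d.
\]
These are forms of degree $d$ with coefficients in $\cO_k$. For $y\in k^{d+1}$, the value $N(y)$ is the norm from $K$ to $k$ of
\[
\xi(y)=y_1+y_2\theta+\dots+y_d\theta^{d-1}.
\]
Let $\theta_1^*,\dots,\theta_d^*$ be the basis of $K$ dual to $1,\theta,\dots,\theta^{d-1}$ under the trace form. Then
\begin{equation}\label{eq:dual}
y_l=\sum_{j=1}^d\sigma_j(\xi(y))\,\sigma_j(\theta_l^*)\qquad(1\leq l\leq d).
\end{equation}
We set
\[
\omega=\bigl(0,\sigma_1(\theta_1^*),\dots,\sigma_1(\theta_d^*)\bigr)\in k_v^{d+1},
\]
and note that $\omega_1,\dots,\omega_d$ are all nonzero.

\begin{proposition}\label{prop:monoid}
Let $q\in(1-\pi)\cO_k[y]$ be a form of degree $d+1$ with $q(\omega)\neq0$. In $\PP^{d+1}$, with coordinates $(z:y_0:\dots:y_d)$, let
\[
Z=\{z\,c(y)=q(y)\},\qquad P=(1:0:\dots:0).
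\]
Call a point of $Z$ integral if it has coordinates in $\cO_k$ with $y_0=1$.
\begin{enumerate}
\item\label{m:curves} Every irreducible curve $C\subset Z$ through $P$ has only finitely many integral points. The same is true for any other model of $Z\smallsetminus\{y_0=0\}$.
\item\label{m:lower} Every $Q\in Z(k)\smallsetminus\{P\}$ near $P$ satisfies $H(Q)\gg\dist(P,Q)^{-1-1/d}$.
\item\label{m:units} There are integral points $Q_i=(z^{(i)}:y^{(i)})$ of $Z$ and real numbers $T_i\to\infty$ such that $N(y^{(i)})=1$ and
\[
H(y^{(i)})\asymp T_i,\qquad H(Q_i)\asymp T_i^{d+1},\qquad\dist(P,Q_i)\asymp T_i^{-d}.
\]
\end{enumerate}
\end{proposition}

We begin with the tangent cone $\{c=0\}$ of $Z$ at $P$.

\begin{lemma}\label{l:anisotropic}
The form $c$ has no nontrivial zero over any extension $k'/k$ of degree at most $2$.
\end{lemma}

\begin{proof}
Since $S_d$ is primitive and $d\geq3$, the extension $K/k$ has no quadratic subextension. Thus $K'=K\otimes_kk'$ is a field. Suppose $c(y)=0$ for some nonzero $y\in k'^{\,d+1}$. If $y_0=0$, then the nonzero element $\xi(y)\in K'$ has norm zero, which is impossible. So we may assume $y_0=1$, and then $\pi=N_{K'/k'}(\xi(y))$. Taking norms to $k$ gives
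\[
\pi^{[k':k]}=N_{K/k}\bigl(N_{K'/K}(\xi(y))\bigr).
\]
As $\fp$ is inert in $K$, the $\fp$-adic order of the right side is divisible by $d$. The left side has order $1$ or $2$, a contradiction.
\end{proof}

Next we find units which are large at only one place.

\begin{lemma}\label{l:units}
There are units $u_i\in\cO_k[\theta]^\times$ with $N_{K/k}(u_i)=1$ such that $\|\sigma_1(u_i)\|_v\to\infty$, while the $u_i$ are bounded at all other archimedean places of $K$.
\end{lemma}

\begin{proof}
Let $S_K$ and $S_k$ be the sets of archimedean places of $K$ and $k$. Let $E\subset\RR^{S_K}$ be the subspace on which, for each $v'\in S_k$, the coordinates above $v'$ sum to zero. It has dimension $|S_K|-|S_k|$.

The image of the norm map $\cO_k[\theta]^\times\to\cO_k^\times$ contains all $d$-th powers. By the Unit Theorem for orders, its kernel therefore has rank $|S_K|-|S_k|$. So the logarithmic embedding sends the kernel onto a full lattice in $E$.

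Since $v$ splits completely, $\sigma_1$ and $\sigma_2$ define distinct places above $v$. If $e_1,e_2$ are the corresponding basis vectors, then $e_1-e_2\in E$. Choose $u_i$ whose image lies within a bounded distance of $i(e_1-e_2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:monoid}]
For (\ref{m:curves}), suppose that $C$ has infinitely many integral points. The point $P$ lies on $\{y_0=0\}$, so by Theorem \ref{thm:siegel} there are at most two geometric points of $\widetilde C$ above $P$. Hence there is a closed point $R\in\widetilde C$ above $P$ whose residue field $k'$ has degree at most $2$ over $k$. In terms of a uniformizer $t$ at $R$, write
\[
y/z=\eta\,t^m+O(t^{m+1}),\qquad m\geq1,\quad 0\neq\eta\in k'^{\,d+1}.
\]
On $C$ we have $c(y/z)=q(y/z)$, and the right side vanishes to order at least $(d+1)m$. The coefficient of $t^{dm}$ gives $c(\eta)=0$, contradicting Lemma \ref{l:anisotropic}.

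For (\ref{m:lower}), let $Q=(z:y)$ and $\delta=\dist(P,Q)=\|y\|_v/\|z\|_v$. Comparing local factors gives
\begin{equation}\label{eq:projection}
H(Q)\geq\delta^{-1}H(y).
\end{equation}
The equation of $Z$ gives
\begin{equation}\label{eq:csmall}
\|c(y)\|_v=\frac{\|q(y)\|_v}{\|z\|_v}\ll\delta\,\|y\|_v^d.
\end{equation}
Now $c(y)\neq0$ by Lemma \ref{l:anisotropic}, so the product formula yields
\begin{equation}\label{eq:ylarge}
1=\prod_{v'}\|c(y)\|_{v'}\ll\delta\,H(y)^d.
\end{equation}
Together, \eqref{eq:projection} and \eqref{eq:ylarge} prove (\ref{m:lower}).

For (\ref{m:units}), let $u_i$ be as in Lemma \ref{l:units} and put $T_i=\|\sigma_1(u_i)\|_v$. Define $y^{(i)}\in\cO_k^{d+1}$ by $y_0^{(i)}=1$ and $\xi(y^{(i)})=u_i$. Then $c(y^{(i)})=1-\pi\neq0$. Hence $z^{(i)}=q(y^{(i)})/(1-\pi)$ lies in $\cO_k$, and $Q_i=(z^{(i)}:y^{(i)})$ is an integral point of $Z$.

The coordinates $y^{(i)}_l=\operatorname{Tr}_{K/k}(u_i\theta_l^*)$, $l\geq1$, are bounded at each archimedean place other than $v$, and therefore so is $z^{(i)}$. At $v$, equation \eqref{eq:dual} gives
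\[
y^{(i)}=\sigma_1(u_i)\,\omega+O(1).
\]
Since $q(\omega)\neq0$, we find $\|y^{(i)}\|_v\asymp T_i$ and $\|z^{(i)}\|_v\asymp T_i^{d+1}$ for large $i$. The finite places contribute $1$ to both heights because $y_0^{(i)}=1$. The three estimates follow.
\end{proof}

\section{The case of hypersurfaces}\label{sec:hyp}

In this section we prove Theorem \ref{thm:hyp} by realizing a monoid as a tangent hyperplane section. Put $d=n-1$ and keep the notation of Section \ref{sec:monoid}. Give $\PP^{n+1}=\PP^{d+2}$ the coordinates $(z:w:y_0:\dots:y_d)$, and let $P=(1:0:\dots:0)$. Let $I$ be the space of forms of degree $d+1$ in the ideal
\[
(w-y_0,\,y_2,\dots,y_d)\subset k[w,y].
\]
Set
\[
F=z^dw+z\bigl(c(y)+\pi w^d\bigr),
\]
and for $g\in I$ define
\[
X=\{F=g\},\qquad D=X\cap\{y_0=0\}.
\]
Note that $P\in D(k)$.

\begin{lemma}\label{l:smooth-hyp}
There is $g\in I$ with coefficients in $(1-\pi)\cO_k$ such that $X$ and $D$ are smooth and $g(0,\omega)\neq0$.
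\end{lemma}

\begin{proof}
The forms with coefficients in $(1-\pi)\cO_k$ are Zariski dense in $I\otimes_kk_v$. It therefore suffices to check each condition for general $g$. The last condition holds because $y_2^{d+1}\in I$ and $\omega_2\neq0$.

The common zero locus of $I$ in $\PP^{d+2}$ is the plane
\[
\Pi=\{w=y_0,\ y_2=\dots=y_d=0\},
\]
and
\begin{equation}\label{eq:plane}
F|_\Pi=z\,(z^{d-1}w+y_1^d).
\end{equation}
So the base locus $B$ of the linear system spanned by $F$ and $I$ is a curve. By Bertini's theorem, a general $X$ is smooth away from $B$.

Every $X$ is smooth at $P$, since $\partial(F-g)/\partial w=1$ there. Let $Q\neq P$ be a geometric point of $B$, and choose a linear form $\mu(w,y)$ not vanishing at $Q$. The $d$ forms
\[
\mu^d(w-y_0),\quad\mu^dy_2,\quad\dots,\quad\mu^dy_d
\]
have independent differentials at $Q$. Hence the $g$ for which $X$ is singular at $Q$ form a set of codimension at least $d$. Since $d>\dim B$, a general $X$ is smooth.

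On the hyperplane $y_0=0$, the base locus consists of $P$ and the point $P'$ whose only nonzero coordinate is $y_1$. The derivative with respect to $w$ shows that $D$ is smooth at $P$. The form $y_1^dy_2\in I$ has nonzero differential along this hyperplane at $P'$, so a general $D$ is smooth at $P'$. Bertini's theorem handles the remaining points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Fix $g$ as in Lemma \ref{l:smooth-hyp}, and let $\cU$ be the affine hypersurface over $\cO_k$ obtained by setting $y_0=1$ in $F=g$. It is flat because the coefficient of $z^dw$ is $1$. By adjunction $-K_X=\cO_X(2)$, so $L=-(K_X+D)=\cO_X(1)$.

The section $Z=X\cap\{w=0\}$ is the monoid $z\,c(y)=q(y)$ with $q(y)=g(0,y)$, and Proposition \ref{prop:monoid} applies to it. In the chart $z=1$, the equation of $X$ reads
\[
w=-c(y)-\pi w^d+g(w,y),
\]
so $w\in\fm_P^d$. By Lemma \ref{l:liouville},
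\begin{equation}\label{eq:offZ}
H(Q)\gg\dist(P,Q)^{-d}\qquad\text{for all }Q\in X(k)\smallsetminus Z\text{ near }P.
\end{equation}
As $d>1+1/d$, this estimate and Proposition \ref{prop:monoid} (\ref{m:lower}) give $\alpha_P(\cU,L)\geq1+1/d$. The sequence in Proposition \ref{prop:monoid} (\ref{m:units}) gives the reverse inequality. This proves (a).

Let $C\subset X$ be an irreducible curve. If $P\notin C$, then $\alpha_{P,C}(\cU,L)=\infty$. If $P\in C\subset Z$, the same holds by Proposition \ref{prop:monoid} (\ref{m:curves}). In the remaining case $C\cap Z$ is finite, and \eqref{eq:offZ} gives $\alpha_{P,C}(\cU,L)\geq d$.

Finally, by \eqref{eq:plane}, $X$ contains the curve $C_0=\{z^{d-1}w+y_1^d=0\}\subset\Pi$. Its normalization is given by
\[
t\longmapsto(-t^d:1:1:-t^{d-1}:0:\dots:0).
\]
The only point at infinity is $t=\infty$, which maps to $P$. Since $\cO_k$ is a lattice in $k\otimes_\QQ\RR$, there are $t_i\in\cO_k$ with $\|t_i\|_v\to\infty$ which are bounded at the other archimedean places. The corresponding integral points have height $\asymp\|t_i\|_v^d$ and distance $\asymp\|t_i\|_v^{-1}$ from $P$. Thus $\alpha_{P,C_0}(\cU,L)=d$, which proves (b).
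\end{proof}

\section{The case of dense integral points}\label{sec:dense}

We now prove Theorem \ref{thm:dense}. Take $d=3$ in Section \ref{sec:monoid}, and give $\PP^4$ the coordinates $(z:y_0:\dots:y_3)$. For a cubic form $g(y)$, put
\[
G_1=z^2y_1+c(y),\qquad G_2=z^3+g(y),\qquad W=\{G_1=G_2=0\}.
\]
The monoid appears through the identity
\begin{equation}\label{eq:identity}
zG_1-y_1G_2=z\,c(y)-y_1g(y).
\end{equation}

\begin{lemma}\label{l:smooth-centre}
There is $g\in(1-\pi)\cO_k[y]$ with $g(\omega)\neq0$ such that $W$ is a smooth surface and $W\cap\{y_0=0\}$ is a smooth curve.
\end{lemma}

\begin{proof}
At a singular point of either $\{G_1=0\}$ or $\{G_1=y_0=0\}$, we have
\[
y_0=0,\qquad zy_1=0,\qquad
\frac{\partial N}{\partial y_1}=-z^2,\qquad
\frac{\partial N}{\partial y_2}=\frac{\partial N}{\partial y_3}=0.
\]
Geometrically, $\{N=0\}\subset\PP^2$ is a triangle. Suppose $z\neq0$. Then $y_1=0$, and Euler's identity gives $N(y)=0$. Thus $(y_1:y_2:y_3)$ is a smooth point of the triangle with tangent line $y_1=0$. This is impossible, since that line is not a side. So $z=0$ and $(y_1:y_2:y_3)$ is a vertex. In particular, both varieties have finitely many singular points.

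The linear system spanned by $z^3$ and the cubic forms in $y$ is base point free. For general $g$, the hypersurface $\{G_2=0\}$ therefore avoids the singular points and meets both varieties transversally. We conclude by Zariski density, as in Lemma \ref{l:smooth-hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Fix $g$ as in Lemma \ref{l:smooth-centre}. The blow-up of $\PP^4$ along $W$ is
\[
X=\{sG_2=tG_1\}\subset\PP^4\times\PP^1,
\]
where $(s:t)$ are coordinates on $\PP^1$. The divisor $D=X\cap\{y_0=0\}$ is the blow-up of $\PP^3$ along a smooth curve, so it is smooth and irreducible. By adjunction, $L=-(K_X+D)=\cO_X(1,1)$, which is ample. The point $P=(1:0:\dots:0)$ is not on $W$, and we identify it with its preimage in $D$.

Let $\cU\subset\mathbb A^4_{\cO_k}\times\PP^1_{\cO_k}$ be defined by the same equation with $y_0=1$. Its integral points are exactly the points of $X(k)$ lying over $\cO_k^4$. For each $(y_1,y_2,y_3)\in\cO_k^3$, consider the strict transform of the line $\{(z:1:y_1:y_2:y_3)\}$. It meets $D$ only at $P$, and it has integral points converging to $P$. This proves (a).

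Since $\omega_1\neq0$, Proposition \ref{prop:monoid} applies with $q=y_1g$. Let $Z\subset\PP^4$ be the resulting monoid and $\widetilde Z\subset X$ its strict transform. By \eqref{eq:identity}, near $P$ the section $sz-ty_1$ of $L$ equals
\[
\frac{t}{G_2}\bigl(z\,c(y)-q(y)\bigr).
\]
So it vanishes to order $3$ at $P$ and locally defines $\widetilde Z$. By Lemma \ref{l:liouville},
\begin{equation}\label{eq:offZ2}
H_L(Q)\gg\dist(P,Q)^{-3}\qquad\text{for all }Q\in X(k)\smallsetminus\widetilde Z\text{ near }P.
\end{equation}
An irreducible curve in $\widetilde Z$ through $P$ maps birationally to a curve in $Z$ through $P$, and integral points map to integral points. Such a curve therefore has finitely many integral points, by Proposition \ref{prop:monoid} (\ref{m:curves}). Every other irreducible curve through $P$ meets $\widetilde Z$ in a finite set, so \eqref{eq:offZ2} proves (c).

Let $Q\in\widetilde Z(k)\smallsetminus\{P\}$ be near $P$. By Lemma \ref{l:anisotropic}, $y_1g(y)=z\,c(y)\neq0$. Hence
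\[
(s:t)=(y_1:z)=(c(y):g(y)),
\]
and in particular $s(Q)\neq0$. Since $s$ vanishes at $P$, Lemma \ref{l:liouville} gives $H(s:t)\gg\dist(P,Q)^{-1}$. Combining this with Proposition \ref{prop:monoid} (\ref{m:lower}) and \eqref{eq:offZ2}, we find
\begin{equation}\label{eq:all}
H_L(Q)\gg\dist(P,Q)^{-7/3}\qquad\text{for all }Q\in X(k)\smallsetminus\{P\}\text{ near }P.
\end{equation}
For the points $Q_i$ of Proposition \ref{prop:monoid} (\ref{m:units}), we have $H(s:t)\ll H(y^{(i)})^3\ll T_i^3$. So $H_L(Q_i)\ll T_i^7$, while $\dist(P,Q_i)\asymp T_i^{-3}$. This proves (b).
\end{proof}

\begin{remark}\label{rmk:product}
With $X$ as in Theorem \ref{thm:dense}, consider the log Fano pair $(X\times\PP^1,D\times\PP^1)$, the model $\cU\times\PP^1$, the point $(P,0)$, and the log anticanonical bundle $L\boxtimes\cO(2)$. By \eqref{eq:all} and Lemma \ref{l:liouville} on $\PP^1$, every sequence of rational points has approximation constant at least $2$. The curve $\{P\}\times\PP^1$ attains this value, so McKinnon's conjecture holds here. That curve lies in the boundary. Projecting to $X$ shows that the integral approximation constant is still $7/3$, attained on $X\times\{0\}$, and that every curve has integral approximation constant at least $3$.
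\end{remark}

\section{Finding the subvarieties of best approximation}\label{sec:dim}

We return to the hypersurfaces of Section \ref{sec:hyp}, now with $k=\QQ$, and prove Theorem \ref{thm:dim}. The point is that every sequence of best approximation comes from algebraic integers of very small norm. Polynomial relations among the conjugates of such integers are controlled by the following case of a theorem of Evertse.

\begin{theorem}[{\cite[Theorem 1]{Ev}}]\label{thm:evertse}
Let $M$ be a number field, let $H_M$ be the height relative to $M$, and let $r\geq1$. Only finitely many points of $\PP^r(M)$ have coordinates $x_0,\dots,x_r\in\cO_M$ such that $x_0+\dots+x_r=0$, no proper nonempty subsum vanishes, and
\[
\prod_{j=0}^r|N_{M/\QQ}(x_j)|\leq H_M(x_0:\dots:x_r)^{1/2}.
\]
\end{theorem}

Let $M\subset\RR$ be the field generated by $\sigma_1(K),\dots,\sigma_d(K)$, so that $\operatorname{Gal}(M/\QQ)=S_d$. Write $h$ for the absolute logarithmic height. For $\xi\in K^\times$ and $e\in\ZZ^d$, put $\xi^e=\prod_j\sigma_j(\xi)^{e_j}$.

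\begin{lemma}\label{l:characters}
Let $e\in\ZZ^d$ be nonzero with $\sum e_j=0$. There is $\kappa>0$ such that for all $\xi\in K^\times$,
\[
h(\xi^e)\geq\kappa\,h\bigl(\sigma_1(\xi):\dots:\sigma_d(\xi)\bigr).
\]
\end{lemma}

\begin{proof}
The sum-zero subspace of $\QQ^d$ is an irreducible representation of $S_d$, so it is spanned by the permutations $\tau e$ of $e$. Thus, for each $j$, a fixed positive power of $\sigma_j(\xi)/\sigma_1(\xi)$ is a product of fixed integer powers of the numbers $\xi^{\tau e}$. These numbers are Galois conjugates of $\xi^e$, and so have the same height. It follows that $h(\sigma_j(\xi)/\sigma_1(\xi))\ll h(\xi^e)$. Summing over $j$ proves the lemma.
\end{proof}

\begin{lemma}\label{l:dense}
Let $y^{(i)}\in\ZZ^{d+1}$ satisfy $y^{(i)}_0=1$, $B_i=\max_j|y_j^{(i)}|\to\infty$, and $|N(y^{(i)})|\leq B_i^{o(1)}$. Then no nonzero form in $y_1,\dots,y_d$ vanishes at all of the $y^{(i)}$.
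\end{lemma}

\begin{proof}
Put $\xi_i=\xi(y^{(i)})$, which is nonzero for large $i$. The $d$-th power of $\gcd(y_1^{(i)},\dots,y_d^{(i)})$ divides the nonzero integer $N(y^{(i)})$, so this gcd is $B_i^{o(1)}$. A linear change of coordinates changes $h$ by a bounded amount, and hence
\begin{equation}\label{eq:height}
h\bigl(\sigma_1(\xi_i):\dots:\sigma_d(\xi_i)\bigr)=(1+o(1))\log B_i.
\end{equation}

Suppose a nonzero form vanishes at every $y^{(i)}$. Since the points are rational, we may take it to have rational coefficients. Writing it in the coordinates $\sigma_j(\xi)$ and clearing denominators gives
\[
\sum_{e\in A}a_e\,\xi_i^e=0,
\]
where $A\subset\ZZ_{\geq0}^d$ is a finite set of vectors with the same coordinate sum, and the $a_e\in\cO_M$ are nonzero. After passing to a subsequence and shrinking $A$, we may assume that no proper nonempty subsum vanishes. The individual terms are nonzero, so $A$ contains distinct vectors $e$ and $e'$.

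Apply Lemma \ref{l:characters} to $e-e'$. By \eqref{eq:height}, the projective point $x^{(i)}=(a_e\xi_i^e)_{e\in A}$ satisfies $H_M(x^{(i)})\geq B_i^{\kappa'}$ for some fixed $\kappa'>0$ and all large $i$. On the other hand, its coordinates are algebraic integers, and the product of their absolute norms is
\[
\ll|N(y^{(i)})|^{O(1)}\leq B_i^{o(1)}.
\]
Since the heights tend to infinity, this contradicts Theorem \ref{thm:evertse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Recall that $d=n-1$. The points of Proposition \ref{prop:monoid} (\ref{m:units}) lie on the closure of
\[
\{w=0,\quad y_0=1,\quad N(y)=1,\quad(1-\pi)z=q(y)\}.
\]
This is a copy of the norm one torus of $K/\QQ$. It has dimension $d-1=n-2$, and its closure attains $\alpha_P(\cU,L)$.

Conversely, suppose $\alpha_{P,V}(\cU,L)=1+1/d$. Then there are integral points $Q_i\in V$ with $\delta_i=\dist(P,Q_i)\to0$ and
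\[
H(Q_i)\leq\delta_i^{-1-1/d-o(1)}.
\]
By \eqref{eq:offZ}, we may assume that all the $Q_i$ lie on $Z$. Let $y^{(i)}\in\ZZ^{d+1}$ be their $y$-coordinates, normalized by $y^{(i)}_0=1$, and put $B_i=H(y^{(i)})=\max_j|y_j^{(i)}|$. Inequalities \eqref{eq:projection} and \eqref{eq:ylarge} give
\[
\delta_i^{-1/d}\ll B_i\leq\delta_i^{-1/d-o(1)}.
\]
In particular $B_i\to\infty$, and \eqref{eq:csmall} shows that
\[
|N(y^{(i)})|\leq|c(y^{(i)})|+|\pi|\ll\delta_iB_i^d+1\leq B_i^{o(1)}.
\]
By Lemma \ref{l:dense}, the points $(y^{(i)}_1:\dots:y^{(i)}_d)$ are Zariski dense in $\PP^{d-1}$. Therefore $V$ dominates $\PP^{d-1}$, and $\dim V\geq d-1=n-2$.
\end{proof}

\end{document}
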